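\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bfA}{\mathbf A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
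\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mod}{\mathrm{Mod}^{\varphi,\Gamma}}
\newcommand{\Crys}{\mathrm{Crys}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nilp}{\mathrm{Nilp}_{\bZ_p}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cl}{{}^{\mathrm{cl}}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}
\title{Algebraicity and classicality of Emerton--Gee stacks\\ for general groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Min's theorems on the Emerton--Gee stack $\calX_G$ of a flat affine group scheme $G$ of finite type over $\bZ_p$. An elementary lemma on Frobenius-stable ideals shows that $\calX_G$ is quasi-affine and of finite presentation over $\calX_{\GL_d}\times\calX_{\GL_1}$ for some $d$. Hence it is a Noetherian formal algebraic stack.

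For generalised reductive $G$, we then show that the derived stack of Laurent $F$-crystals with $G$-structure and its modified version are classical up to nilcompletion. The point is that, by a dimension count, a smooth atlas of $\calX_G$ remains an atlas of the derived stack.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a finite extension $K/\bQ_p$, with ring of integers $\calO_K$ and absolute Galois group $G_K$, and a flat affine group scheme $G$ of finite type over $\bZ_p$. In \cite{Min24}, Min studies a stack $\calX_G$ of \'etale $(\varphi,\Gamma)$-modules and a derived stack $\frakX_G$ of Laurent $F$-crystals, both with $G$-structure. He shows that $\calX_G$ is a formal algebraic stack, that it underlies $\frakX_G$, and that it determines $\frakX_G$ in the reductive case. We reprove all three results.

Our arithmetic inputs are among those of \cite{Min24}. They are the theory of Emerton--Gee for $\GL_d$ (Theorem \ref{EG}), the comparison of crystals in vector bundles and their cohomology with $(\varphi,\Gamma)$-modules (Theorem \ref{linear}), and the theorem of Pa\v{s}k\=unas--Quast on Galois deformation rings (Theorem \ref{PQ}). We use no result proved in \cite{Min24}, and we do not assume classicality for $\GL_d$.

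\subsection{The Emerton--Gee stack of a general group}
Write $\Nilp$ for the category of $p$-nilpotent rings and $\Rep(G)$ for the representations of $G$ on finite free $\bZ_p$-modules. For $R\in\Nilp$, write $\Mod(\bfA_R)$ for the projective \'etale $(\varphi,\Gamma)$-modules of constant finite rank with coefficients in $R$.

\begin{dfn}
The groupoid $\calX_G(R)$ consists of the exact $\otimes$-functors $\Rep(G)\to\Mod(\bfA_R)$.
\end{dfn}

\begin{thm}[Theorem \ref{main-1}]\label{intro-1}
$\calX_G$ is a Noetherian formal algebraic stack with affine diagonal. It is locally of finite presentation over $\Spf\bZ_p$, that is, limit preserving.
\end{thm}

This contains \cite[Theorem 1.2]{Min24}, and adds quasi-compactness for all $p$. Min factors a morphism from $\calX_G$ to a product of two Emerton--Gee stacks through an auxiliary stack. One factor is studied with de Rham prestacks. The other is studied with Artin's criteria, which require an effectivity theorem and an obstruction theory built from derived stacks. For $L$-groups, Lin \cite{Lin23} proves relative representability over $\calX_{\GL_d}$ through a theory of heights for $\varphi$-modules, a method confined to reductive groups. A rigid analytic analogue for smooth groups, also obtained by reduction to $\GL_d$, is due to Mikami \cite{Mik26}.

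Like Min, we start from Broshi's version of Chevalley's theorem. We use it to embed $G$ in $H=\GL_d\times\bG_m$ with quasi-affine quotient, a device familiar from affine Grassmannians \cite[\S1]{PR08}. A reduction from $H$ to $G$ is then an invariant vector in a $(\varphi,\Gamma)$-module, subject to some equations and one non-vanishing condition. Invariant vectors form an affine scheme, and the equations cut out a closed subscheme. The last condition is open because, modulo $p$, a $\varphi$-stable ideal of $\bfA_R$ comes from $R$. This is an elementary instance of the descent principle behind Drinfeld's lemma; compare also \cite[\S5.5]{EG21}.

\subsection{The derived Emerton--Gee stack}
A prism $(A,I)$ over $\calO_K$ is \emph{transversal} if $A/I$ is $p$-torsion free. For a $p$-nilpotent animated ring $R$, put $A\co R=(A\otimes^{\bL}_{\bZ_p}R)^\wedge_I[1/I]$.

\begin{dfn}[\cite{Min24}]
Set $\frakX_G(R)=\varprojlim_{(A,I)}BG(A\co R)^{\varphi=1}$, the limit being taken over the transversal prisms over $\calO_K$.
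\end{dfn}

We write $\cl F$ for the restriction of a functor $F$ to discrete rings.

\begin{thm}[Theorem \ref{main-2}]
For every $G$ we have $\cl\frakX_G\simeq\calX_G$, naturally in $G$.
\end{thm}

Following \cite{PQ24}, $G$ is \emph{generalised reductive} if it is smooth, $G^\circ$ is reductive and $\bar G=G/G^\circ$ is finite. For such $G$ and a morphism $\tau:\Spf\bZ_p\to\frakX_{\bar G}$, put
\[
\frakX_G^\tau=\frakX_G\times_{\frakX_{\bar G},\tau}\Spf\bZ_p .
\]
The trivial $\tau$ gives Min's modified stack $\frakX_G^{\rm gen}$. Let $\Lan$ denote left Kan extension from discrete to animated rings, let $\#$ denote \'etale sheafification, and put $F^{\nil}(R)=\varprojlim_nF(\tau_{\le n}R)$.

\begin{thm}[Theorem \ref{main-3}]\label{intro-3}
Let $G$ be generalised reductive, and let $F$ be $\frakX_G$ or any $\frakX_G^\tau$. Then the canonical map $(\Lan\cl F)^{\#,\nil}\to F^{\nil}$ is an equivalence.
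\end{thm}

This includes both classicality theorems of \cite{Min24}, which concern $\frakX_G$ for connected $G$ and $\frakX_G^{\rm gen}$. The proof there shows that both sides admit a deformation theory and are locally almost of finite type, and then reduces to finite fields. At such points the two sides are compared by way of the derived Galois representations of Galatius--Venkatesh and of Zhu, and of two different left Kan extensions.

We keep the reduction to finite fields, but carry it out on a smooth atlas $\Spf B\to\cl F$. At a closed point, the obstruction space of $B$ injects into that of $F$, and the theorem of Pa\v{s}k\=unas--Quast says that the two have the same dimension. It follows that $\Spf B$ is an atlas of $F$ with classical \v Cech nerve, which is the theorem. Derived Galois representations do not appear, and we need neither the deformation theory of $(\Lan\cl F)^\#$ nor the commutation of $F$ with filtered colimits of animated rings.

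The injection of obstruction spaces goes back to Mazur \cite[\S1.6]{Maz89}, and the dimension count is in the spirit of \cite[Lemma 7.5]{GV18}. Lemma \ref{postnikov} is a version of standard arguments in \cite[Volume II, Chapter 1, \S8]{GR17}.

\section{Emerton--Gee stack of a general group}
Let $\Gamma\cong\bZ_p$ be the Galois group of the cyclotomic $\bZ_p$-extension of $K$, let $\gamma$ be a topological generator, and let $k_\infty$ be the (finite) residue field of this extension. The ring $\bfA_R=(W(k_\infty)\otimes_{\bZ_p}R)((T))$ carries commuting continuous $R$-linear actions of $\varphi$ and $\Gamma$. On $\bfA_{\bF_p}=k_\infty((T))$, the map $\varphi$ is the $p$-th power map. A ring \emph{of finite type} will mean a discrete ring of finite type over some $\bZ/p^a$.

Say that a prestack on $\Nilp$ has \emph{property} (N) if it is a limit preserving Noetherian formal algebraic stack whose diagonal is affine and of finite presentation.

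\begin{thm}[{\cite[Theorem 1.2.1, \S3.2, \S3.6, \S5.1]{EG22}}]\label{EG}\leavevmode
\begin{enumerate}
\item The stack $\calX_d$ of \'etale $(\varphi,\Gamma)$-modules of rank $d$ has property {\rm(N)}.
\item If $R$ is of finite type and $M\in\Mod(\bfA_R)$, the Herr complex $C^\bullet(M)$ is perfect over $R$.
\item If $R$ is a finite local ring, there is an exact $\otimes$-equivalence, compatible with base change, between $\Mod(\bfA_R)$ and the continuous representations of $G_K$ on finite free $R$-modules. Under it, the Herr complex computes Galois cohomology.
\end{enumerate}
\end{thm}

\begin{rmk}\label{permanence}
If $\calY\to\calX$ is quasi-affine and of finite presentation and $\calX$ has property {\rm(N)}, then so does $\calY$. Indeed, descent and limit preservation pass to $\calY$ because the fibres are finitely presented schemes. A Noetherian atlas of $\calX$ pulls back to one of $\calY$. Finally, the diagonal of $\calY$ is a finitely presented closed immersion followed by a base change of the diagonal of $\calX$.
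\end{rmk}

\subsection{Torsors with $(\varphi,\Gamma)$-action}
Over any $\bZ_p$-algebra, $G$-torsors $P$ are equivalent to exact $\otimes$-functors $W\mapsto P(W)$ from $\Rep(G)$ to finite projective modules (\cite[Theorem 1.2]{Bro13}, \cite[Theorem 19.5.1]{SW20}).

By a \emph{$(\varphi,\gamma)$-structure} on a torsor or finite projective module $P$ over $\bfA_R$, we mean commuting isomorphisms $\varphi^*P\cong P$ and $\gamma^*P\cong P$. Call such a module \emph{continuous} if the action of $\gamma$ extends to a continuous action of $\Gamma$. Since $\gamma^{\bZ}$ is dense in $\Gamma$, the continuous modules form a full subcategory, and those of constant rank make up $\Mod(\bfA_R)$.

\begin{lem}\label{continuity}
Let $G\subset\GL(V)$ be a closed embedding. Then $\calX_G(R)$ is the groupoid of $G$-torsors $P$ over $\bfA_R$ with a $(\varphi,\gamma)$-structure such that $P(V)$ is continuous.
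\end{lem}
\begin{proof}
We must show that if $P(V)$ is continuous, then so is every $P(W)$. Continuity is preserved by sums, tensor products and duals. It also passes from the middle term of a short exact sequence to the outer terms, because the sequence splits as topological modules.

The coaction embeds $W$ in $\calO(G)^m$, where $m$ is the rank of $W$. The cokernel is torsion free, as the counit gives a $\bZ_p$-linear retraction. The ring $\calO(G)$ is generated by the matrix coefficients of $V$ and $V^\vee$. So $W$ lies in the image of a $G$-map $E\to\calO(G)^m$, where $E$ is a finite sum of tensor products of copies of $V$ and $V^\vee$. The preimage $E'$ of $W$ is saturated in $E$ and surjects onto $W$. Hence $P(E)$, $P(E')$ and $P(W)$ are continuous in turn.
\end{proof}

In particular $\calX_H=\calX_d\times\calX_1$ for $H=\GL_d\times\bG_m\subset\GL_{d+1}$. In the next lemma we regard representations as affine spaces.

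\begin{lem}\label{equations}
There are a closed embedding $G\subset H=\GL_d\times\bG_m$, representations $W,W_1,W_2\in\Rep(H)$, and $H$-equivariant morphisms of schemes $\alpha:W\to W_1$ and $\beta:W\to W_2$, such that
\[
H/G\cong\alpha^{-1}(0)\setminus\beta^{-1}(0)
\]
as $H$-schemes.
\end{lem}
\begin{proof}
By \cite[Theorem 1.1]{Bro13}, $G$ is the stabiliser in some $\GL_d$ of a rank one direct summand $\bZ_pe$ of a representation $E$ of $\GL_d$. Let $\bG_m$ act on $E$ by scaling. Then the stabiliser of $e$ in $H$ is isomorphic to $G$. As $G$ is flat, the fppf quotient $Y=H/G$ is an algebraic space, flat and of finite type over $\bZ_p$. The orbit map $Y\to E$ is a monomorphism, so $Y$ is a quasi-affine scheme by Zariski's main theorem \cite[Tags 04S6, 0418, 02LR]{Sta}.

Choose finitely many $h_i\in\calO(Y)$ such that the opens $Y_{h_i}$ are affine and cover $Y$. The $H$-comodule $\calO(Y)$ is the union of its finite free subrepresentations. Choose one, $W^\vee$, containing the $h_i$ and numerators of algebra generators of each $\calO(Y)[1/h_i]$. Then $Y\to W$ is an equivariant immersion.

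Let $Z$ be the schematic closure of $Y$ in $W$, and let $Z'$ be $Z\setminus Y$ with its reduced structure. Both are $H$-stable, since $H$ is smooth. Their ideals are therefore generated by finite free subrepresentations $W_1^\vee$ and $W_2^\vee$ of $\calO(W)$. These two inclusions define $\alpha$ and $\beta$.
\end{proof}

\subsection{Invariant vectors and $\varphi$-stable ideals}
For an $R$-algebra $S$ and a module $M$ over $\bfA_R$, write $M_S=M\otimes_{\bfA_R}\bfA_S$.

\begin{lem}\label{invariants}
For $M\in\Mod(\bfA_R)$, the functor $\underline H^0(M):S\mapsto M_S^{\varphi=\gamma=1}$ is an affine $R$-scheme of finite presentation.
\end{lem}
\begin{proof}
The functor $\underline{\Aut}(M\oplus\bfA_R)$ is such a scheme by Theorem \ref{EG}(1). It has $\underline H^0(M)$ as a retract: send $s$ to $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and send an automorphism to its upper right entry. So $\underline H^0(M)$ is the equaliser of two endomorphisms of this scheme.
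\end{proof}

\begin{lem}\label{ideals}
Let $R$ be of finite type and let $\fraka\subset\bfA_R$ be an ideal with $\varphi(\fraka)\subset\fraka$. Then $\fraka+p\bfA_R=J\bfA_R$ for an ideal $J\subset R$. For any $R$-algebra $S$, we have $\fraka\bfA_S=\bfA_S$ if and only if $JS=S$.
\end{lem}
\begin{proof}
For the first claim we may assume $pR=0$. Put $C=k_\infty\otimes_{\bF_p}R$ and $q=p^f=\#k_\infty$. Then $\bfA_R=C((T))$ and $\varphi^f(\sum c_iT^i)=\sum c_iT^{qi}$.

The ideal $\fraka^+=\fraka\cap C[[T]]$ is $T$-adically closed, since $C[[T]]$ is Noetherian and complete. If $h=\sum_{i\ge0}c_iT^i$ lies in $\fraka^+$, then so does
\[
c_0=\lim_{n\to\infty}\varphi^{fn}(h),
\]
and hence so does $(h-c_0)/T$. By induction all $c_i$ lie in $J'=\fraka\cap C$. As $J'$ is finitely generated, we get $\fraka=J'\bfA_R$. Now $J'$ is stable under the Frobenius of $k_\infty$, so $J'=JC$ for an ideal $J\subset R$ by Galois descent.

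The second claim follows because $p$ is nilpotent and, $J$ being finitely generated, $\bfA_S/J\bfA_S=\bfA_{S/JS}$.
\end{proof}

\begin{thm}\label{main-1}
For $G\subset H$ as in Lemma \ref{equations}, the morphism $\calX_G\to\calX_H=\calX_d\times\calX_1$ is quasi-affine and of finite presentation. Hence $\calX_G$ has property {\rm(N)}.
\end{thm}
\begin{proof}
Let $\Spec R\to\calX_H$ be given by a torsor $Q$. Since $\calX_H$ is limit preserving, we may assume that $R$ is of finite type. Put $M=Q(W)$ and $M_i=Q(W_i)$. Twisting $\alpha$ and $\beta$ by $Q$ gives polynomial maps $M\to M_1$ and $M\to M_2$, which commute with $\varphi$, $\gamma$ and base change.

Let $S$ be any $R$-algebra, and apply Lemma \ref{continuity} to both groups in $G\subset H\subset\GL_{d+1}$. It shows that a lift of $Q_S$ to $\calX_G(S)$ is a reduction of $Q_S$ to $G$ that is stable under $\varphi$ and $\gamma$. Equivalently, it is an invariant section of $Q_S\times^H(H/G)$. Thus
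\[
(\calX_G\times_{\calX_H}\Spec R)(S)=\{s\in\underline H^0(M)(S):\ \alpha(s)=0,\ \beta(s)\text{ vanishes nowhere on }\Spec\bfA_S\}.
\]

By Lemma \ref{invariants}, the fibre of $\alpha:\underline H^0(M)\to\underline H^0(M_1)$ over $0$ is $\Spec R'$ with $R'$ of finite type. Let $s$ be the universal vector over $R'$, and let $\fraka\subset\bfA_{R'}$ be the ideal of all $\lambda(\beta(s))$ with $\lambda\in M_{2,R'}^\vee$. It is $\varphi$-stable, since $\varphi(\lambda(\beta(s)))=(\varphi\lambda)(\beta(s))$. The remaining condition on an $R'$-algebra $S$ is $\fraka\bfA_S=\bfA_S$. By Lemma \ref{ideals} it defines an open subscheme of the Noetherian scheme $\Spec R'$.

The last assertion follows from Theorem \ref{EG}(1) and Remark \ref{permanence}.
\end{proof}

\section{Derived Emerton--Gee stack of a general group}
An \'etale algebra over a truncated animated ring is truncated. So restriction to truncated rings commutes with $\Lan$ and $\#$, and Theorem \ref{intro-3} is a statement about truncated rings. From now on, a \emph{derived prestack} is a functor from truncated $p$-nilpotent animated rings to anima.

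\subsection{The underlying classical stack}
Let $(A,I)$ be transversal. For a bounded complex $M$ of $\bZ_p$-modules, define $A\co M$ by the same formula as $A\co R$. Each $A/I^n$ is flat over $\bZ_p$, so $A\co M$ is discrete when $M$ is. The exact functor $A\co-$ therefore commutes with taking homotopy groups.

For discrete $R$, let $\Crys(R)$ be the category of Laurent $F$-crystals of constant rank. An object $\bM$ is a base change compatible family of finite projective \'etale $\varphi$-modules $\bM(A)$ over the rings $A\co R$. A sequence of crystals is exact if it is exact on each prism.

Vector bundles and perfect complexes over $A\co R$ satisfy descent for flat covers of prisms \cite[Theorem 5.8]{Mat22}. The Breuil--Kisin prism $\frakS$ covers the final object of both the transversal and the full prismatic site, and its \v Cech nerve is transversal. Hence $\Crys(R)$ and $\frakX_{\GL_d}$ agree with the objects that \cite{Min23} defines using all prisms. We need the following facts about them.

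\begin{thm}[{\cite[Theorem 1.1, Corollary 2.27, Proposition 3.40]{Min23}}]\label{linear}
We have $\cl\frakX_{\GL_d}\simeq\calX_d$. Moreover, let $R$ be of finite type.
\begin{enumerate}
\item There is a $\otimes$-equivalence $D:\Crys(R)\to\Mod(\bfA_R)$, together with isomorphisms
\[
D(\bM)\otimes_{\bfA_R}A_{\inf}\co R\cong\bM(A_{\inf}),
\]
all natural in $R$ and $\bM$.
\item Let $\bM\in\Crys(R)$ have rank $d$. The cotangent complex of $\frakX_{\GL_d}$ at $\bM$ is dual to $C^\bullet(\End D(\bM))[1]$. That is, for bounded connective complexes $M$ of $R$-modules, the fibre of $\frakX_{\GL_d}(R\oplus M)\to\frakX_{\GL_d}(R)$ at $\bM$ is naturally $\Omega^\infty(C^\bullet(\End D(\bM))[1]\otimes^{\bL}_RM)$.
\end{enumerate}
\end{thm}

The compatibilities in (1) come from the construction of $D$, in which extension of scalars identifies both categories with $(\varphi,\Gamma)$-modules over the perfect cyclotomic period ring.

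\begin{thm}\label{main-2}
There is an equivalence $\cl\frakX_G\simeq\calX_G$, natural in $G$.
\end{thm}
\begin{proof}
For discrete $R$ the rings $A\co R$ are discrete, so $\cl\frakX_G(R)$ is the groupoid of exact $\otimes$-functors $\Rep(G)\to\Crys(R)$. It suffices to extend $D$ to all $R$ and to show that it preserves and reflects exactness.

Both $\Crys(R)$ and $\Mod(\bfA_R)$ commute with filtered colimits in $R$. For objects and isomorphisms this holds because $\cl\frakX_{\GL_d}\simeq\calX_d$ is limit preserving. It follows for all morphisms because, as in Lemma \ref{invariants}, $\Hom(N,M)$ is naturally a retract of $\Aut(M\oplus N)$. So Theorem \ref{linear}(1) holds for every $R\in\Nilp$.

The ring $A_{\inf}/p$ is complete and torsion free over each of the discrete valuation rings $k_\infty[[T]]$ and $\frakS/p$. Over each, it is thus the completion of a free module with $1$ as a basis vector. Hence the maps from $\bfA_R$ and $\frakS\co R$ to $A_{\inf}\co R$ have linear retractions modulo $p$. Base change along either map therefore preserves and reflects exactness of bounded complexes of finite projective modules.

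So for a bounded complex $\bM^\bullet$ of crystals, $D(\bM^\bullet)$ is exact if and only if $\bM^\bullet(\frakS)$ is. By descent of perfect complexes, this holds if and only if $\bM^\bullet$ is exact.
\end{proof}

\subsection{Tangent complexes}
Call a derived prestack $F$ \emph{homogeneous} if it preserves all fibre products
\[
R'\times_{R\oplus N}(R\oplus M),
\]
where $R$ is discrete, $R'\to R\oplus N$ is arbitrary, and $M\to N$ is a $\pi_0$-surjective map of bounded connective complexes of $R$-modules. This is a weak form of the condition of the same name in \cite{Pri12}, and it holds for derived Artin stacks. It is stable under limits and filtered colimits of prestacks.

Let $F$ be homogeneous, $R$ discrete and $x\in F(R)$. Let $F_x(M)$ be the fibre of $F(R\oplus M)\to F(R)$ at $x$. Homogeneity gives $F_x(M)=\Omega F_x(M[1])$. Hence $F_x=\Omega^\infty T_x(F;-)$ for a unique exact functor $T_x(F;-)$ from $D^b(R)$ to spectra.

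For a map $f:F'\to F$ of homogeneous prestacks, let $T_x(f;M)$ be the fibre of $T_x(F';M)\to T_{f(x)}(F;M)$. We write $T^i=\pi_{-i}T$, and use this notation only for discrete modules $M$. Two facts will be used repeatedly.
\begin{enumerate}
\item[(T1)] If $R\to S$ is a map of discrete rings and $M\in D^b(S)$, then $T_x(F;M)=T_{x_S}(F;M)$. This holds because $R\oplus M=R\times_S(S\oplus M)$ for connective $M$.
\item[(T2)] For $i\le0$, the group $T^i_x(F;M)=\pi_{-i}F_x(M)$ depends only on $\cl F$.
\end{enumerate}
We say that $F$ has \emph{perfect tangent complexes} if, for all $R$ of finite type and $x\in F(R)$, we have $T_x(F;-)\simeq P\otimes^{\bL}_R-$ for a perfect complex $P$. Such a functor is corepresented by $P^\vee\in D^b(R)$. So by Yoneda's lemma, functors of this form are closed under fibres and retracts.

\begin{lem}\label{postnikov}
Let $f:F'\to F$ be a map of homogeneous derived prestacks. For truncated $R$, consider
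\[
f_R:F'(R)\to F'(\pi_0R)\times_{F(\pi_0R)}F(R).
\]
\begin{enumerate}
\item If $T^i_x(f;M)=0$ for all $i\ge1$ and all $x$ and $M$, then $f_R$ is surjective on $\pi_0$.
\item If $T^i_x(f;M)=0$ for all $i\in\bZ$ and all $x$ and $M$, then $f_R$ is an equivalence.
\item If $F$ has perfect tangent complexes and $\cl F$ is a limit preserving \'etale stack, then $F$ is an \'etale sheaf.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\ge1$ put $R_n=\tau_{\le n}R$, $R_0=\pi_0R$, $M=\pi_nR$ and $E=R_0\oplus M[n+1]$. Then
\begin{equation}\label{square}
R_n=R_{n-1}\times_ER_0,
\end{equation}
where $R_0\to E$ is the zero section \cite[Lemma 2.2.1.1]{TV08}. By homogeneity, the map $F'(R_n)\to F'(R_{n-1})\times_{F(R_{n-1})}F(R_n)$ is a base change of
\[
F'(R_0)\to F'(E)\times_{F(E)}F(R_0).
\]
This is a map over $F'(R_0)$. Over a point $x$, it is the inclusion of the base point in $\Omega^\infty(T_x(f;M)[n+1])$. That space is connected in case (1) and contractible in case (2). Both claims follow by induction on $n$.

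The square \eqref{square} is compatible with \'etale base change on $R$. So for (3), by induction, it suffices to show that $S\mapsto F(S\oplus(M\otimes_{R_0}S)[n+1])$ is a sheaf on \'etale $R_0$-algebras. This presheaf maps to the sheaf $\cl F$. Any $x\in F(S)$ comes from a ring of finite type. So by (T1), the fibre over $x$ is $S'\mapsto\Omega^\infty(N\otimes_SS')$ for some complex $N$ of $S$-modules. This is a sheaf, which proves (3).
\end{proof}

Next let $U=\Spf B$, where $B$ is a Noetherian $I$-adically complete $\bZ_p$-algebra and each $B/I^n$ is of finite type. Then
\[
\widehat U:=\Lan U=\varinjlim_n\Map(B/I^n,-)
\]
is homogeneous. For a finite field $\kappa$ and a complete Noetherian local $W(\kappa)$-algebra $\Lambda$ with residue field $\kappa$, put
\[
\delta(\Lambda)=\dim_\kappa\frakm_\Lambda/(p,\frakm_\Lambda^2)+1-\dim\Lambda .
\]

\begin{lem}\label{chart}
Let $R$ be of finite type and $u\in U(R)$.
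\begin{enumerate}
\item The complex $L_u=L_{B/\bZ_p}\otimes_B^{\bL}R$ is pseudo-coherent, and $T_u(\widehat U;-)=\mathrm{RHom}_R(L_u,-)$.
\item Suppose that $R=\kappa$ is a finite field, and that the completion $\Lambda_u$ of $B\otimes_{\bZ_p}W(\kappa)$ at $u$ is a complete intersection. Then $\dim_\kappa T^1_u(\widehat U;\kappa)=\delta(\Lambda_u)$, and $T^i_u(\widehat U;\kappa)=0$ for $i\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $B$ is Noetherian, $\widehat U(S)$ is the union of those components of $\Map(B,S)$ on which $I$ becomes nilpotent in $\pi_0S$ \cite[Proposition 2.1.4]{HLP23}. This gives the formula for $T_u$. Let $u$ factor through $B_n=B/I^n$. The complexes $L_{B_n/\bZ_p}$ and $L_{B_n/B}$ are pseudo-coherent, as they belong to finite type maps of Noetherian rings. By the transitivity triangle, so is $L_u$.

(2) Write $\Lambda_u=W(\kappa)[[t_1,\dots,t_r]]/(f_1,\dots,f_s)$, with $r$ minimal and the $f_j\in(p)+(t)^2$ a regular sequence. Then $s=\delta(\Lambda_u)$. The maps $B\to\Lambda_u$ and $\bZ_p[t]\to W(\kappa)[[t]]$ are flat, and their fibres through the closed point are extensions of finite fields. Their cotangent complexes therefore vanish after tensoring with $\kappa$. So $L_u$ is the complex $\kappa^s\to\kappa^r$, in degrees $-1$ and $0$, given by the Jacobian of the $f_j$ at the closed point. This matrix is zero.
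\end{proof}

\subsection{A criterion for classicality}

\begin{prop}\label{criterion}
Let $F$ be a homogeneous derived prestack with perfect tangent complexes, such that $\calX=\cl F$ has property {\rm(N)}. Suppose that every point $x\in\calX(\kappa)$ over a finite field satisfies the following condition after a finite extension of $\kappa$.
\begin{itemize}
\item[$(*)$] The stack $\calX$ has a versal ring $\Lambda$ at $x$ which is a complete intersection, $\dim_\kappa T^1_x(F;\kappa)=\delta(\Lambda)$, and $T^i_x(F;\kappa)=0$ for $i\ge2$.
\end{itemize}
Then $(\Lan\calX)^\#\to F$ is an equivalence.
\end{prop}

\begin{proof}
By a \emph{chart} we mean a representable smooth morphism $U=\Spf B\to\calX$ with $B$ Noetherian and $I$-adically complete. Such a $U$ is limit preserving, so each $B/I^n$ is of finite type. By adjunction, a chart extends to a map $f:\widehat U\to F$. We claim that
\begin{equation}\label{smooth}
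T^i_u(f;M)=0\quad\text{for all }i\ge1,
\end{equation}
for every discrete $R$, every $u\in U(R)$ and every $R$-module $M$. Equivalently, $f$ is surjective on $T^0$ and bijective on $T^i$ for $i\ge1$.

\medskip\noindent\textbf{Step 1: the case where $R=M=\kappa$ is a finite field.}
By (T1) we may enlarge $\kappa$, and so assume that $x=f(u)$ satisfies $(*)$. As the chart is smooth, $f$ is surjective on $T^0$ and $\Lambda_u$ is a versal ring at $x$. Both $\Lambda_u$ and $\Lambda$ are power series rings over the minimal versal ring \cite[Tag 06T5]{Sta}. So $\Lambda_u$ is a complete intersection and $\delta(\Lambda_u)=\delta(\Lambda)$. By Lemma \ref{chart}(2), the spaces $T^i_u(\widehat U;\kappa)$ and $T^i_x(F;\kappa)$ vanish for $i\ge2$ and have the same dimension for $i=1$. It remains to prove that $f$ is injective on $T^1$.

Represent a class $\xi\in T^1_u(\widehat U;\kappa)$ by a map $B/I^n\to\kappa\oplus\kappa[1]$. Then
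\[
B'=B/I^n\times_{\kappa\oplus\kappa[1]}\kappa
\]
is a discrete square-zero extension of $B/I^n$. Let $v\in U(B/I^n)$ be the tautological point, and suppose that $f(\xi)=0$. By homogeneity, $f(v)$ lifts to $F(B')=\calX(B')$. By smoothness, $v$ lifts to $U(B')$. Hence the image of $v$ in $\widehat U(\kappa\oplus\kappa[1])$ comes from the zero section, which means that $\xi=0$.

\medskip\noindent\textbf{Step 2: the general case of \eqref{smooth}.}
By (T1) we may assume that $R$ is of finite type. By Step 1, the fibres of $L_u$ at closed points have cohomology only in degrees $-1$ and $0$. Being pseudo-coherent, $L_u$ is thus perfect \cite[Tag 068V]{Sta}. It follows that $T_u(f;-)\simeq P\otimes^{\bL}_R-$ with $P$ perfect. By Step 1 and (T1), $P\otimes^{\bL}_RR/\frakm$ has no cohomology in positive degrees for any maximal ideal $\frakm$. By Nakayama's lemma the same holds for $P$, and hence for $P\otimes^{\bL}_RM$.

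\medskip\noindent\textbf{Step 3: \v Cech nerves.}
Since $\calX$ is Noetherian, it has a surjective chart $U=\Spf B\to\calX$. This morphism is affine. Indeed, for $\Spec S\to\calX$, the algebraic space $U\times_{\calX}\Spec S$ is the union of the affine schemes $\Spec(B/I^m)\times_{\calX}\Spec S$. These all have the same underlying space, so the union is quasi-compact and equals one of them. Consequently each term $U_n$ of the \v Cech nerve of $U\to\calX$ is affine and smooth over $U$, and so $U_n\to\calX$ is again a chart.

Let $V_\bullet$ be the \v Cech nerve of $f:\widehat U\to F$. Then $\cl V_\bullet=U_\bullet$, so adjunction gives a map $g:\widehat U_\bullet\to V_\bullet$. By \eqref{smooth} for the chart $U_n$, the map $\widehat U_n\to F$ is bijective on $T^i$ for $i\ge1$. The same holds for $V_n\to F$, whose relative tangent complex is a sum of $n+1$ relative tangent complexes of $f$. So $g_n$ is bijective on $T^i$ for $i\ge1$. By (T2) it is also bijective for $i\le0$. By Lemma \ref{postnikov}(2), $g$ is an equivalence.

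Points of $\calX$ lift to $U$ \'etale locally. By \eqref{smooth} and Lemma \ref{postnikov}(1), points of $F$ therefore lift to $\widehat U$ \'etale locally. As $F$ is a sheaf by Lemma \ref{postnikov}(3), we obtain
\[
F\simeq|V_\bullet|^\#\simeq|\widehat U_\bullet|^\#\simeq(\Lan|U_\bullet|)^\#\simeq(\Lan\calX)^\# .
\]
For the last equivalence, note that $|U_\bullet|\to\calX$ becomes an equivalence after sheafification. The functor $\Lan$ preserves such maps, because its right adjoint, restriction to discrete rings, preserves sheaves.
\end{proof}

\subsection{Generalised reductive groups}
It remains to check the hypotheses of Proposition \ref{criterion}. For discrete $R$, a crystal $\bM\in\Crys(R)$ and $M\in D^b(R)$, put
\[
\RG(\bM,M)=\varprojlim_{(A,I)}\big(\bM(A)\otimes_{A\co R}A\co M\big)^{\varphi=1},
\]
where the limit and the fixed points are derived.

Let $G$ be smooth, so that $BG$ is a derived Artin stack. The functor $A\co-$ preserves the diagrams in the definition of homogeneity and their fibre products. Hence $\frakX_G$ is homogeneous. The tangent complex of $BG$ at a torsor $P$ is $P(\operatorname{Lie}G)[1]$. Passing to the limit, we find
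\begin{equation}\label{tangent}
T_x(\frakX_G;M)=\RG(\ad x,M)[1],
\end{equation}
where $\ad x$ is the crystal attached to $x$ and the adjoint representation.

\begin{lem}\label{cohomology}
Let $R$ be of finite type and $\bM\in\Crys(R)$.
\begin{enumerate}
\item We have $\RG(\bM,-)\simeq P\otimes^{\bL}_R-$ for a perfect complex $P$.
\item If $R=\kappa$ is a finite field and $\bM$ corresponds to a representation $V$ of $G_K$, then $H^i\RG(\bM,\kappa)\cong H^i(G_K,V)$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Comparing \eqref{tangent} for $\GL_d$ with Theorem \ref{linear}(2), we get
\begin{equation}\label{end}
\RG(\End\bM',-)\simeq C^\bullet(\End D(\bM'))\otimes^{\bL}_R-
\end{equation}
for every crystal $\bM'$. Since $\bM$ is a direct summand of $\End(\bM\oplus\mathbf 1)$, this proves (1).

For (2), the groups $h^i(V)=H^i\RG(\bM,\kappa)$ form a $\delta$-functor on finite-dimensional representations, with $h^0(V)=\Hom(\mathbf 1,\bM)=V^{G_K}$. Galois cohomology is effaceable on this category: for $i>0$ the group $H^i(G_K,V)$ is finite, so it dies in the representation induced from a small open subgroup. We therefore get a map of $\delta$-functors $\theta^i:H^i(G_K,-)\to h^i$ with $\theta^0$ bijective.

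Suppose that $\theta^{i-1}$ is bijective. Then $\theta^i$ is injective by dimension shifting. By \eqref{end} and Theorem \ref{EG}(3), its source and target have the same dimension on $\End(V\oplus\kappa)$. So it is bijective there, and hence on the summand $V$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.1]{PQ24}}]\label{PQ}
Let $G$ be generalised reductive, $\kappa$ a finite field of characteristic $p$, and $\bar\rho:G_K\to G(\kappa)$ a continuous homomorphism. The framed deformation ring $R^\square_{\bar\rho}$ is a complete intersection, flat over $W(\kappa)$ of relative dimension $([K:\bQ_p]+1)\dim G_\kappa$.
\end{thm}

\begin{thm}\label{main-3}
Let $G$ be generalised reductive, and let $F$ be $\frakX_G$ or any $\frakX^\tau_G$, for example $\frakX_G^{\rm gen}$. Then $(\Lan\cl F)^\#\to F$ is an equivalence on truncated animated rings. Equivalently, $(\Lan\cl F)^{\#,\nil}\simeq F^{\nil}$.
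\end{thm}
\begin{proof}
First let $F=\frakX_G$. It is homogeneous, and it has perfect tangent complexes by \eqref{tangent} and Lemma \ref{cohomology}(1). By Theorems \ref{main-1} and \ref{main-2}, $\cl F=\calX_G$ has property (N). We check $(*)$ at a point $x\in\calX_G(\kappa)$.

By Theorem \ref{EG}(3), the points of $\calX_G$ over a finite local ring $S$ are the $G$-torsors over $S$ with a continuous action of $G_K$. After enlarging $\kappa$ we may trivialise the torsor underlying $x$, so that $x$ is given by some $\bar\rho:G_K\to G(\kappa)$. As $G$ is smooth, trivialisations lift along nilpotent thickenings. Hence $R^\square_{\bar\rho}$ is a versal ring at $x$.

Put $g=\dim G_\kappa$ and $h^i=\dim_\kappa H^i(G_K,\ad\bar\rho)$. The tangent space of $R^\square_{\bar\rho}/p$ is $Z^1(G_K,\ad\bar\rho)$, which has dimension $h^1-h^0+g$. By Theorem \ref{PQ} and Tate's Euler characteristic formula, $R^\square_{\bar\rho}$ is a complete intersection with
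\[
\delta(R^\square_{\bar\rho})=(h^1-h^0+g)-([K:\bQ_p]+1)g=h^2 .
\]
On the other hand, $T^i_x(F;\kappa)\cong H^{i+1}(G_K,\ad\bar\rho)$ by \eqref{tangent} and Lemma \ref{cohomology}(2). This space has dimension $h^2$ for $i=1$ and vanishes for $i\ge2$. So $(*)$ holds and Proposition \ref{criterion} applies.

Now let $F=\frakX^\tau_G$, which is homogeneous as a fibre product of homogeneous prestacks. The map $\cl F\to\calX_G$ is a base change of the diagonal of $\calX_{\bar G}$. By Theorem \ref{main-1} it is affine and of finite presentation, so $\cl F$ has property (N). Since $\bar G$ is \'etale, $\frakX_{\bar G}$ is invariant under nilpotent thickenings and its tangent complexes vanish. So $F$ has the same tangent complexes and the same versal rings as $\frakX_G$, and Proposition \ref{criterion} applies again.
\end{proof}

\end{document}
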